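\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{thm}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{cont}[thm]{Contents}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\dlog}{\mathrm{dlog}\,}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{K\"ahler seminorms are determined by divisorial points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Temkin's K\"ahler seminorm on the differential forms of a smooth Berkovich space over an algebraically closed field is the upper semicontinuous envelope of its restriction to divisorial points, in every dimension and every residue characteristic. The proof identifies the seminorm with a non-archimedean Kobayashi--Royden seminorm, and uses neither resolutions nor alterations. In characteristic $p$ we deduce a formula for the log discrepancy of an arbitrary real valuation. We also show that a proper variety over the function field of a curve, carrying a coherent sheaf of Euler characteristic prime to $p$, has local points with arbitrarily little wild ramification.
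\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $X$ be a smooth variety over a non-archimedean field $k$, and let $\omega$ be a pluricanonical form on $X$. A divisorial point of the Berkovich space $X^{\an}$ comes from a component of a model of $X$, and the order of $\omega$ along this component measures the size of $\omega$ at the point. Kontsevich and Soibelman \cite{KS} and Musta\c{t}\u{a} and Nicaise \cite{MN} use these numbers to attach a skeleton to $\omega$. In \cite{Te}, Temkin defines a size $\|\omega\|_x$ at every point $x$ of $X^{\an}$, without reference to models. He calls it the K\"ahler seminorm, and shows that it is upper semicontinuous in $x$. Divisorial points are dense, but a semicontinuous function need not be determined by its values on a dense set. In residue characteristic zero this one is.

\begin{thm}[Temkin, Section 8 of \cite{Te}]\label{temkin}
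Let $k$ be algebraically closed, complete and non-trivially valued, with residue field of characteristic $0$. Then for every $x\in X^{\an}$
$$
\|\omega\|_x=\limsup_{y\to x,\ y\ \mathrm{divisorial}}\|\omega\|_y .
$$
\end{thm}

The case of residue characteristic $p>0$ is left open in \cite{Te}. The natural way to approach a point $x$ is through its retractions to the skeleta of finer and finer good models, and in residue characteristic $p$ such models are not known to exist. De Jong's theorem \cite{dJ} provides them on a finite cover of $X$. Passing to a cover multiplies the seminorm by a different, and at wildly ramified points the different is as hard to control as the seminorm itself. One might therefore fear that a valuation with defect carries a seminorm larger than anything seen at the divisorial points around it.

The same difficulty occurs over a trivially valued field. In characteristic $0$, Jonsson and Musta\c{t}\u{a} \cite{JM} use log resolutions to extend the log discrepancy from divisors to all real valuations. In characteristic $p$, Canton \cite{Ca} constructs an extension from the Cartier operator. For differential forms, Huber, Kebekus and Kelly \cite{HKK} compare regularity along discrete valuations with regularity along all valuations, under hypotheses which would follow from resolution of singularities.

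In this paper we remove the assumption on the residue characteristic from Theorem \ref{temkin}. We also allow forms of any degree, and we treat several forms at once.

\begin{notn}\label{intronotn}
Let $k$ be an algebraically closed valued field, whose absolute value may be trivial, and let $X$ be a smooth variety of dimension $n$ over $k$. A \emph{tensor} on $X$ is a section of a sheaf $\Omega^{p_1}_{X/k}\otimes\dots\otimes\Omega^{p_r}_{X/k}$, and its \emph{degree} is $p_1+\dots+p_r$. A \emph{basic set} is a subset of $X^{\an}$ of the form
$$
U=\{y\in X_0^{\an}: |f_1(y)|\le1,\dots,|f_s(y)|\le1\},
$$
where $X_0\subseteq X$ is an affine open and $f_i\in\cO(X_0)$. When $k$ is non-trivially valued, a \emph{divisorial point} is an absolute value on $k(X)$, extending that of $k$, whose residue field has transcendence degree $n$ over the residue field of $k$. When $k$ is trivially valued, it is an absolute value $\exp(-c\cdot\ord_E)$, where $c\ge0$ and $E$ is a prime divisor on a normal variety birational to $X$.
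\end{notn}

\begin{thm}[Divisorial approximation]\label{main}
Let $\omega_1,\dots,\omega_l$ be tensors on $X$. Let $x\in X^{\an}$, let $U$ be a basic set containing $x$, let $N$ be a neighbourhood of $x$, and let $\epsilon>0$. Then there is a divisorial point $y\in U\cap N$ such that
$$
\bigl|\,\|\omega_j\|_y-\|\omega_j\|_x\,\bigr|<\epsilon\qquad\text{for } j=1,\dots,l.
$$
In particular, the formula of Theorem \ref{temkin} holds for every tensor, in every characteristic and residue characteristic.
\end{thm}

The formula extends to quasi-smooth analytic spaces (Corollary \ref{analytic}). Over a trivially valued field it says that $-\log\|dz_1\wedge\dots\wedge dz_n\|$ is the largest lower semicontinuous extension of the log discrepancy of divisors (Corollary \ref{logdisc}).

Theorem \ref{main} also has an arithmetic application. Let $K$ be a henselian discretely valued field with algebraically closed residue field of characteristic $p$. Esnault, Levine and Wittenberg \cite{ELW} expect the index of a proper $K$-scheme to divide the Euler characteristic of each of its coherent sheaves, and they prove this away from $p$. At $p$, the expectation is that a sheaf with Euler characteristic prime to $p$ forces a point over a tamely ramified extension. For a finite separable extension $K'/K$ with ramification index $e$ and different exponent $d$, put
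$$
\delta(K'/K):=\frac{d-e+1}{e}.
$$
This number is non-negative, and it vanishes exactly when $K'/K$ is tame.

\begin{thm}[Almost tame points]\label{tame}
Let $S$ be a smooth curve over an algebraically closed field of characteristic $p$, let $K_0$ be its function field, and let $K$ be the completion of $K_0$ at a closed point. Let $X$ be a proper $K_0$-scheme with a coherent sheaf whose Euler characteristic is prime to $p$. Then for every $\epsilon>0$ there is a finite separable extension $K'/K$ with $X(K')\neq\emptyset$ and $\delta(K'/K)<\epsilon$.
\end{thm}

Our method approximates, and it does not show that the relevant extrema are attained. In particular we do not prove that $\delta(K'/K)=0$ can be achieved in Theorem \ref{tame}, which is what \cite{ELW} predicts. Nor do we prove the hypotheses of \cite{HKK}, or that the maximality locus of $\|\omega\|$ is piecewise linear in residue characteristic $p$.

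The proof of Theorem \ref{main} replaces models of $X$ by polydiscs mapping to $X$. It has four steps:
\begin{enumerate}
\item[$(i)$] we compute $\|\omega\|_x$ by evaluating $\omega$ on bounded derivations with values in a large valued field $C$,
\item[$(ii)$] we integrate these derivations to an open unit polydisc over $C$, using the results of Gabber and Ramero \cite{GR} on the cotangent complex of a valuation ring,
\item[$(iii)$] we shrink the polydisc and move it from $C$ down to $k$, using Robinson's model completeness theorem \cite{Ro},
\item[$(iv)$] we take for $y$ the image of the Gauss point of this polydisc.
\end{enumerate}
The polydisc in step $(ii)$ is a higher-dimensional version of Dwork's generic disc. The resulting description of the seminorm, Corollary \ref{kobayashi}, is dual to the infinitesimal metric of Kobayashi and Royden \cite{Roy}.

\begin{cont}
Section 2 recalls the K\"ahler seminorm and carries out step $(i)$. Section 3 constructs Taylor expansions on an arbitrary valuation ring. Section 4 descends them to the ground field and proves Theorem \ref{main}. Section 5 treats log discrepancies and logarithmic poles, and Section 6 proves Theorem \ref{tame}.
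\end{cont}

\subsection{Notation and conventions}
\begin{itemize}
\item A \emph{valued field} is a field $L$ with a non-archimedean absolute value $|\cdot|:L\to\mathbb R_{\ge0}$. It need not be complete. Its valuation ring is $L^\circ$ and its completion is $\widehat L$. Extensions of valued fields are isometric.
\item The ground field $k$ is always algebraically closed. A \emph{variety} is an integral separated scheme of finite type over $k$.
\item A point $x\in X^{\an}$ is a point of the scheme $X$ together with an absolute value on its residue field $\kappa(x)$ which extends that of $k$.
\item We call a valued field \emph{large} if it is algebraically closed and spherically complete, with value group $\mathbb R_{>0}$. Every valued field has a large extension.
\item For $L$ complete, $L\langle T\rangle=L\langle T_1,\dots,T_m\rangle$ is the Tate algebra, $|\cdot|$ is its Gauss norm, and $\partial_i=\partial/\partial T_i$. The norm of a tuple is the maximum of the norms of its entries.
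\end{itemize}

\section{The K\"ahler seminorm and bounded derivations}
In this section we recall Temkin's definition, and we give a dual description of it which is suited to proving lower bounds.

\begin{defn}\label{kahler}
Let $L/k$ be an extension of valued fields. Fix integers $p_1,\dots,p_r$ with sum $a$, and put $M=\Omega^{p_1}_{L/k}\otimes\dots\otimes\Omega^{p_r}_{L/k}$. A \emph{monomial} is an expression
$$
f_0\,(df_1\wedge\dots\wedge df_{p_1})\otimes\dots\otimes(df_{a-p_r+1}\wedge\dots\wedge df_a),\qquad f_i\in L,
$$
and its \emph{size} is $|f_0f_1\cdots f_a|$. The \emph{K\"ahler seminorm} $\|\omega\|$ of $\omega\in M$ is the infimum, over all ways of writing $\omega$ as a finite sum of monomials, of the largest size which occurs. For a tensor $\omega$ on $X$ and $x\in X^{\an}$, we write $\|\omega\|_x$ for the seminorm of the image of $\omega$ over $L=\kappa(x)$.
\end{defn}

Allowing $f_0\in\widehat L$ gives a seminorm on $M\otimes_L\widehat L$. It restricts to the one above, because the $L$-solutions of a linear system over $L$ are dense in its $\widehat L$-solutions. The seminorm of a form can only decrease when $L$ or $k$ is enlarged.

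\begin{lemma}[Temkin]\label{usc}
The function $x\mapsto\|\omega\|_x$ is upper semicontinuous on $X^{\an}$.
\end{lemma}
\begin{proof}
Suppose that $\|\omega\|_x<\rho$, and let $\xi\in X$ be the point under $x$. Write $\omega$ over $\kappa(x)$ as a sum of monomials of size less than $\rho$, and lift their entries to $\cO_{X,\xi}$. The difference between $\omega$ and the lifted sum is a sum of monomials, each of which has an entry in the maximal ideal. These have size $0$ at $x$. So on a Zariski neighbourhood of $\xi$, the tensor $\omega$ is a sum of monomials with regular entries, all of size less than $\rho$ at $x$. These sizes vary continuously with the point.
\end{proof}

\begin{defn}
Let $C/L$ be an extension of valued fields. A $k$-linear derivation $D:L\to C$ is \emph{contracting} if $|Df|\le|f|$ for all $f\in L$. By the quotient rule, it is enough to check this on a subring with fraction field $L$. Given derivations $D_1,\dots,D_a$, we define $\omega(D_1,\dots,D_a)\in C$ by evaluating each exterior factor of $\omega$ on the corresponding block of derivations, using the determinant.
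\end{defn}

\begin{lemma}\label{duality}
Let $\omega\in M$.
\begin{enumerate}
\item If $D_1,\dots,D_a$ are contracting, then $|\omega(D_1,\dots,D_a)|\le\|\omega\|$.
\item Suppose that $L/k$ is finitely generated and $C$ is large. For every $\rho<\|\omega\|$ there are contracting derivations $D_1,\dots,D_a:L\to C$ with $|\omega(D_1,\dots,D_a)|>\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
The value of a monomial on contracting derivations is bounded by its size, which gives (1).

For (2), fix $0<\eta<1$. The seminormed space $\Omega^1_{L/k}\otimes_L\widehat L$ is finite dimensional over a complete field, so it has a basis $e_1,\dots,e_d$ with
$$
\Bigl\|\sum_i b_ie_i\Bigr\|\ge\eta\max_i|b_i|\,\|e_i\|\qquad\text{for all } b_i\in\widehat L .
$$
Indeed, the quotient by the null space has such a basis by Section 2.6.2 of \cite{BGR}. We lift it and add a basis of the null space. Choose $c_i\in C$ with $|c_i|=\eta\|e_i\|$, and let $\Delta_if$ be $c_i$ times the $i$-th coordinate of $df$. Then $\Delta_i$ is a derivation, and $|\Delta_if|\le\|df\|\le|f|$.

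Write $\omega=\sum_Ib_Ie_I$ in the induced basis of $M\otimes_L\widehat L$. Here $I=(i_1,\dots,i_a)$ runs over the tuples which increase within each block. Since $\|e_I\|\le\|e_{i_1}\|\cdots\|e_{i_a}\|$, some $I$ satisfies $|b_I|\,\|e_{i_1}\|\cdots\|e_{i_a}\|\ge\|\omega\|$. For this $I$
$$
|\omega(\Delta_{i_1},\dots,\Delta_{i_a})|=|b_Ic_{i_1}\cdots c_{i_a}|\ge\eta^a\|\omega\|,
$$
and the right hand side exceeds $\rho$ when $\eta$ is close to $1$.
\end{proof}

\begin{rem}\label{completion}
Temkin defines the seminorm at $x$ using the completed residue field. A contracting derivation $L\to C$ extends by continuity to a contracting derivation of $\widehat L$. Lemma \ref{duality} therefore shows that his definition agrees with ours.
\end{rem}

\section{Taylor expansions on valuation rings}
In this section we show that contracting derivations are the linear terms of a Taylor expansion with integral coefficients. We cannot exponentiate them in residue characteristic $p$, so we use deformation theory. The input is the following.

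\begin{thm}[Gabber--Ramero, Theorems 6.5.8 and 6.5.20 of \cite{GR}]\label{gr}
Let $L/k$ be an extension of valued fields with $k$ algebraically closed. Then the cotangent complex $\mathbb L_{L^\circ/k^\circ}$ is concentrated in degree $0$, and $\Omega^1_{L^\circ/k^\circ}$ is a torsion-free $L^\circ$-module.
\end{thm}

This module is flat, but in general it is not projective. The next lemma, which is standard, makes up for this.

\begin{lemma}\label{ext}
Let $C$ be large, and let $P$ be a torsion-free $C^\circ$-module. Then $\Ext^1_{C^\circ}(P,C^\circ)=0$.
\end{lemma}
\begin{proof}
Let $0\to C^\circ e_0\to E\to P\to0$ be an extension. Then $E$ is torsion-free, and
$$
\|e\|:=\inf\{|c|: c\in C^\times,\ e\in cE\}
$$
is an ultrametric seminorm on $E\otimes_{C^\circ}C$. Since $P$ is torsion-free we have $Ce_0\cap E=C^\circ e_0$, so $\|ce_0\|=|c|$. By Ingleton's Hahn--Banach theorem for spherically complete fields \cite{In}, the functional $ce_0\mapsto c$ extends to a functional $\lambda$ with $|\lambda(e)|\le\|e\|$ for all $e$. It maps $E$ into $C^\circ$, and so splits the extension.
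\end{proof}

\begin{prop}\label{taylor}
Let $k\subseteq L\subseteq C$ be valued fields with $C$ large, and let $D_1,\dots,D_m:L\to C$ be contracting derivations. Then there is a homomorphism of $k^\circ$-algebras $\tau:L^\circ\to C^\circ[[T_1,\dots,T_m]]$ such that
$$
\tau(f)\equiv f+\sum_{i=1}^m(D_if)\,T_i \pmod{(T_1,\dots,T_m)^2}.
$$
\end{prop}
\begin{proof}
Let $I=(T_1,\dots,T_m)$. The $D_i$ map $L^\circ$ into $C^\circ$, so the formula defines a homomorphism $L^\circ\to C^\circ[[T]]/I^2$. Suppose we have lifted it to $C^\circ[[T]]/I^j$. The obstruction to lifting it to $C^\circ[[T]]/I^{j+1}$ lies in $\Ext^1_{L^\circ}(\mathbb L_{L^\circ/k^\circ},I^j/I^{j+1})$. By Theorem \ref{gr} this group is
$$
\Ext^1_{C^\circ}\bigl(\Omega^1_{L^\circ/k^\circ}\otimes_{L^\circ}C^\circ,\ I^j/I^{j+1}\bigr).
$$
The first argument is flat and the second is finite free, so the group vanishes by Lemma \ref{ext}. We obtain $\tau$ by passing to the limit.
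\end{proof}

\begin{cor}\label{bigdisc}
In the situation above, suppose that $k$ is non-trivially valued, and let $c\in k$ with $0<|c|<1$. Then there is a homomorphism of $k$-algebras $\varphi:L\to C\langle T\rangle$ such that $|\varphi(f)|\le1$ for $f\in L^\circ$, and such that for all $f\in L$
$$
\varphi(f)(0)=f,\qquad(\partial_i\varphi(f))(0)=c\,D_if .
$$
\end{cor}
\begin{proof}
For $f\in L^\circ$ put $\varphi(f)=\tau(f)(cT_1,\dots,cT_m)$. This series has integral coefficients which tend to $0$. As $L=L^\circ[1/c]$, the map extends to $L$.
\end{proof}

\section{Descent to the ground field}
The polydisc of Corollary \ref{bigdisc} is defined over $C$, and its Gauss point lies over $x$ itself. In this section we trade it for a polydisc over $k$, whose Gauss point is divisorial. Such a polydisc has infinitely many coefficients, so we first show that finitely many of them suffice.

\begin{notn}\label{standard}
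Every point of $X$ has an affine neighbourhood $\Spec(A)$ with
$$
A=k[z_1,\dots,z_n,w_1,\dots,w_h]/(F_1,\dots,F_h),
$$
where $J=\det(\partial F_i/\partial w_j)$ is invertible in $A$. We write $u=(z,w)$ and $F=(F_1,\dots,F_h)$. A homomorphism $\psi:A\to B$ of $k$-algebras is the same as a tuple $Q=\psi(u)\in B^{n+h}$ with $F(Q)=0$.

Let $B$ be a Tate algebra, let $\omega$ be a tensor of degree $a$, and let $I=(i_1,\dots,i_a)$. We write $\psi^*\omega(\partial_I)\in B$ for the value of $\omega$ on the derivations $\partial_{i_1}\circ\psi,\dots,\partial_{i_a}\circ\psi$.
\end{notn}

\begin{lemma}\label{newton}
For all $R\ge1$ and $0<\gamma<1$ there is a $\delta>0$ with the following property. If $P\in\widehat k\langle T\rangle^{n+h}$ satisfies $|P|\le R$ and $|F(P)|\le\delta$, then there is a tuple $Q$ with $F(Q)=0$ and $|Q-P|\le\gamma$, whose first $n$ entries are those of $P$. The number $\delta$ does not depend on the number of variables.
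\end{lemma}
\begin{proof}
Choose polynomials $G$ and $H_i$ with $JG=1+\sum H_iF_i$. The values of all these polynomials on tuples of norm at most $R$ are bounded. For small $\delta$ we therefore have $|J(P)G(P)-1|<1$. By Cramer's rule, the matrix $\Lambda=(\partial F_i/\partial w_j)(P)$ has an inverse whose norm is bounded by a constant $M_1\geq 1$ independent of $P$.

For $v\in\widehat k\langle T\rangle^h$ write $F(P+(0,v))=F(P)+\Lambda v+\Phi(v)$. The polynomial map $\Phi$ has no constant or linear term, and its coefficients are bounded by a constant $M_2$ independent of $P$. Suppose also that $M_1\delta\le\gamma$ and $M_1^2M_2\delta<1$. Then $v\mapsto-\Lambda^{-1}(F(P)+\Phi(v))$ is a contraction of the ball $|v|\le M_1\delta$. We take $Q=P+(0,v)$, where $v$ is its fixed point.
\end{proof}

\begin{prop}\label{smalldisc}
Suppose that $k$ is non-trivially valued, and that $X=\Spec(A)$ is as in Notation \ref{standard}. Let $x\in X^{\an}$, and let $f_1,\dots,f_s\in A$ satisfy $|f_i(x)|\le1$. Let $\omega_1,\dots,\omega_l$ be tensors, and let $0<r_j<\|\omega_j\|_x$. Then there are a homomorphism of $k$-algebras $\psi:A\to\widehat k\langle T\rangle$ and tuples $I_1,\dots,I_l$ of distinct indices such that
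\begin{enumerate}
\item $|\psi(f_i)|\le1$ for all $i$,
\item $|\psi^*\omega_j(\partial_{I_j})(0)|>r_j$ for all $j$,
\item $\psi(z_1),\dots,\psi(z_n)$ lie in $k[T]$ and are algebraically independent over $k$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $L=\kappa(x)$, and let $C$ be a large extension of $L$. The group $|k^\times|$ is dense in $\mathbb R_{>0}$, so we can choose $\rho_j\in|k^\times|$ with $r_j<\rho_j<\|\omega_j\|_x$. For each $j$, Lemma \ref{duality} gives contracting derivations on which $\omega_j$ has absolute value greater than $\rho_j$. List all of them as $D_1,\dots,D_m$, with repetitions, and let $I_j$ be the tuple of indices belonging to $\omega_j$. Apply Corollary \ref{bigdisc} with $|c|$ close to $1$, and compose with $A\to L$. We obtain $\varphi:A\to C\langle T_1,\dots,T_m\rangle$ with
$$
|\varphi(f_i)|\le1,\qquad|\varphi^*\omega_j(\partial_{I_j})(0)|\ge\rho_j .
$$

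Represent each $f_i$ by a polynomial in $u$, and each $\omega_j$ by a tensor on $\mathbb A^{n+h}$. For any tuple $P$ in a Tate algebra, let $\Theta_j(P)$ be the value at $0$ of $P^*\omega_j(\partial_{I_j})$. This is a fixed polynomial over $k$ in the constant and linear coefficients of $P$. Choose $R\in|k^\times|$ with $R\ge\max(1,|\varphi(u)|)$. Choose $0<\gamma<1$ so small that any two tuples $P,Q$ of norm at most $R$ with $|P-Q|\le\gamma$ satisfy
\begin{equation}\label{lipschitz}
|f_i(P)-f_i(Q)|\le1,\qquad|\Theta_j(P)-\Theta_j(Q)|<\rho_j .
\end{equation}
Finally let $\delta\in|k^\times|$ be as in Lemma \ref{newton}, and consider the conditions
\begin{equation}\label{conditions}
|P|\le R,\qquad|F(P)|\le\delta,\qquad|f_i(P)|\le1,\qquad|\Theta_j(P)|\ge\rho_j .
\end{equation}
They hold for $P=\varphi(u)$. By the ultrametric inequality they are stable under small perturbations of $P$. So they hold for the truncation of $\varphi(u)$ at some degree $d$, which is a tuple of polynomials over $C$.

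For a tuple of polynomials of degree at most $d$, the conditions (\ref{conditions}) are a finite list of inequalities between absolute values of polynomials over $k$ in its coefficients. The theory of algebraically closed non-trivially valued fields is model complete \cite{Ro}. As these inequalities have a solution in $C$, they have one in $k$. This gives $P'\in k[T_1,\dots,T_m]^{n+h}$ satisfying (\ref{conditions}).

Now introduce $n$ further variables, and put
$$
P''=P'+b\,(T_{m+1},\dots,T_{m+n},0,\dots,0),
$$
where $b\in k^\times$ is so small that $P''$ still satisfies (\ref{conditions}). The first $n$ entries of $P''$ are algebraically independent, even over $k(T_1,\dots,T_m)$. Lemma \ref{newton} gives a solution $Q$ of $F(Q)=0$ with the same first $n$ entries and with $|Q-P''|\le\gamma$. Let $\psi$ be the corresponding homomorphism. Then (3) holds by construction, and (1) and (2) follow from (\ref{lipschitz}) and (\ref{conditions}).
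\end{proof}

\begin{defn}
Let $L/k$ be an extension of valued fields of finite transcendence degree. Let $d(L/k)$ be the transcendence degree of the residue extension plus the rational rank of $|L^\times|/|k^\times|$. Abhyankar's inequality says that $d(L/k)\le\mathrm{trdeg}(L/k)$, and the extension is \emph{Abhyankar} if equality holds. Both sides are additive in towers. Hence intermediate fields and algebraic extensions of an Abhyankar extension are Abhyankar over $k$.
\end{defn}

\begin{lemma}\label{gauss}
Let $\psi$ be as in Proposition \ref{smalldisc}, and define $y\in X^{\an}$ by $|f(y)|=|\psi(f)|$. Then $y$ is divisorial, $|f_i(y)|\le1$ for all $i$, and $\|\omega_j\|_y>r_j$ for all $j$.
\end{lemma}
\begin{proof}
The map $\psi$ is injective on $k[z]$, and $k(X)$ is algebraic over $k(z)$. So $\psi$ is injective, and $y$ is an absolute value on $k(X)$. Its restriction to $k(z)$ is induced by an embedding into the Gauss valued field $k(T)$, which is Abhyankar over $k$. Therefore $k(X)$ is Abhyankar over $k$. Its value group is $|k^\times|$, so $y$ is divisorial. The derivations $\partial_i\circ\psi$ are contracting, so Lemma \ref{duality} gives
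$$
\|\omega_j\|_y\ge|\psi^*\omega_j(\partial_{I_j})|\ge|\psi^*\omega_j(\partial_{I_j})(0)|>r_j .
$$
\end{proof}

To treat trivially valued fields we need to extend scalars without lowering the seminorm.

\begin{lemma}\label{lift}
Suppose that $k$ is trivially valued, let $k'/k$ be an algebraically closed valued extension, and let $x\in X^{\an}$. Then there is a point $x'\in X_{k'}^{\an}$ over $x$ with $\|\omega\|_{x'}=\|\omega\|_x$ for every tensor $\omega$ on $X$.
\end{lemma}
\begin{proof}
Let $L=\kappa(x)$, let $C$ be a large extension of $L$, and give $C\otimes_kk'$ the tensor product seminorm. Every finite dimensional normed space over $k$ has an orthogonal basis. If $g_1,\dots,g_d\in k'$ are non-zero and orthogonal over $k$, then $|\sum c_i\otimes g_i|=\max|c_i||g_i|$. So the seminorm is a norm, and its associated graded ring is the tensor product over $k$ of those of $C$ and $k'$. This is a domain because $k$ is algebraically closed. Hence the norm is multiplicative. Its restriction to $L\otimes_kk'$ defines a point $x'$.

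The same formula shows that if $D:L\to C$ is contracting, then so is the $k'$-linear derivation $D\otimes1$. Lemma \ref{duality} now gives $\|\omega\|_{x'}\ge\|\omega\|_x$, and the reverse inequality always holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{usc} we may shrink $N$ so that $\|\omega_j\|_y<\|\omega_j\|_x+\epsilon$ on $N$. It remains to find a divisorial point $y\in U\cap N$ with $\|\omega_j\|_y>\|\omega_j\|_x-\epsilon$. We may discard the tensors with $\|\omega_j\|_x=0$, and then decrease $\epsilon$ so that each $r_j:=\|\omega_j\|_x-\epsilon$ is positive.

First suppose that $k$ is non-trivially valued. A basis of neighbourhoods of $x$ is given by finitely many conditions $|f|\le|b|$ and $|f|\ge|b|$ on an affine open, with $b\in k^\times$. These define basic sets, since we may invert $f$ in the second case. So $U\cap N$ contains a basic set containing $x$, and we may assume that its affine open is as in Notation \ref{standard}. Proposition \ref{smalldisc} and Lemma \ref{gauss} then provide $y$.

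Now suppose that $k$ is trivially valued. Let $k'$ be an algebraic closure of $k(s)$, with an absolute value extending the $s$-adic one, and let $x'$ be as in Lemma \ref{lift}. Choose coordinates as in Notation \ref{standard} over $k$. The preimage of $U\cap N$ in $X_{k'}^{\an}$ contains a basic set containing $x'$. Inverting functions only adds variables $w_i$, so we can apply Proposition \ref{smalldisc} to this basic set with the same $z_1,\dots,z_n$. Let $y'$ be the resulting point, and let $y\in U\cap N$ be its restriction to $k(X)$. Then $\|\omega_j\|_y\ge\|\omega_j\|_{y'}>r_j$.

By part (3) of the proposition, the valued field $k(z)$ embeds in $k'(T)$, which is Abhyankar over $k$ with value group of rational rank $1$. So $y$ is Abhyankar of rational rank at most $1$. Such an absolute value is either trivial or, by Zariski's characterisation of prime divisors, of the form $\exp(-c\cdot\ord_E)$ with $c>0$.
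\end{proof}

\begin{cor}\label{kobayashi}
Suppose that $k$ is complete and non-trivially valued. Let $U$ be a basic set, let $\omega$ be a tensor of degree $a$, and let $\mathbb D^a$ be the closed unit polydisc over $k$. Then
$$
\sup_{x\in U}\|\omega\|_x=\sup_{\psi:\mathbb D^a\to U}|\psi^*\omega(\partial_1,\dots,\partial_a)(0)| .
$$
\end{cor}
\begin{proof}
Apply Proposition \ref{smalldisc} to $\omega$, and set the variables outside $I_1$ equal to $0$. This shows that the left hand side is at most the right hand side. Conversely, given $\psi$, apply part (1) of Lemma \ref{duality} at the image of the Gauss point.
\end{proof}

\begin{cor}\label{analytic}
Suppose that $k$ is complete and non-trivially valued. Let $\mathcal X$ be a quasi-smooth strictly $k$-analytic space, and let $\omega$ be an analytic tensor on $\mathcal X$. Then for every $x\in\mathcal X$
$$
\|\omega\|_x=\limsup_{y\to x,\ y\ \mathrm{divisorial}}\|\omega\|_y .
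$$
\end{cor}
\begin{proof}
The seminorm is upper semicontinuous by \cite{Te}. Every neighbourhood of $x$ contains a connected strictly affinoid domain $V$ with $x\in V$. It is therefore enough to bound $\|\omega\|_x$ by the supremum of $\|\omega\|$ over the divisorial points of such a $V$.

By Elkik's algebraisation theorem (Th\'eor\`eme 7 of \cite{El}, and Section 3.1 of \cite{Te2}), $V$ is isomorphic to a basic set $\{|u_1|\le1,\dots,|u_s|\le1\}$ in a smooth affine variety whose coordinate ring is generated by the $u_i$. Write $\omega$ in terms of the $du_i$, with coefficients in $\cO(V)$. These coefficients are uniform limits of polynomials in the $u_i$, and $\|du_i\|\le1$ on $V$. So $\omega$ is a uniform limit of algebraic tensors for the K\"ahler seminorm. The bound now follows from Theorem \ref{main} and Remark \ref{completion}.
\end{proof}

\section{Log discrepancies and logarithmic poles}
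In this section $k$ is trivially valued. We identify a real valuation $v$ of a function field over $k$ with the absolute value $\exp(-v)$. We begin by recalling the value of the seminorm at a divisor.

\begin{lemma}\label{divisor}
Let $E$ be a prime divisor on a normal variety $Y$. Let $w,z_2,\dots,z_n$ be \'etale coordinates near the generic point of $E$, with $E=\{w=0\}$. Write a rational tensor $\omega$ in the basis induced by $\dlog w,dz_2,\dots,dz_n$, and let $\nu$ be the least order along $E$ of its coefficients. Then $\|\omega\|_{c\cdot\ord_E}=\exp(-c\nu)$ for $c>0$.
\end{lemma}
\begin{proof}
The basis elements have seminorm at most $1$, which gives the upper bound. The dual derivations $w\,\partial/\partial w$ and $\partial/\partial z_i$ preserve every ideal $w^j\cO_{Y,E}$, so they are contracting. Lemma \ref{duality} then gives the lower bound.
\end{proof}

We say that $\omega$ has \emph{at most logarithmic poles} along $E$ if $\nu\ge0$.

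\begin{cor}\label{logpoles}
Let $Z$ be a variety, possibly singular, and let $\omega$ be a rational tensor on $Z$. Suppose that $\omega$ has at most logarithmic poles along every prime divisor whose valuation has a centre on $Z$. Then $\|\omega\|_v\le1$ for every real valuation $v$ of $k(Z)$ with a centre on $Z$.
\end{cor}
\begin{proof}
Let $f_1,\dots,f_s$ generate the coordinate ring of an affine open containing the centre of $v$. Let $X$ be a smaller affine open which is smooth, and on which $\omega$ is regular. The $f_i$ define a basic set $U\subseteq X^{\an}$ containing $v$, and every valuation in $U$ has a centre on $Z$. By Lemma \ref{divisor} we have $\|\omega\|\le1$ at the non-trivial divisorial points of $U$, and this is clear at the trivial valuation. Theorem \ref{main} gives $\|\omega\|_v\le1$.
\end{proof}

\begin{defn}
Let $X$ be a smooth variety of dimension $n$, and let $\Val_X\subseteq X^{\an}$ be the space of real valuations of $k(X)$ with a centre on $X$. For $v\in\Val_X$, choose a generator $\omega$ of $\Omega^n_{X/k}$ at the centre of $v$, and put
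$$
A_X(v):=-\log\|\omega\|_v\in[0,\infty].
$$
This does not depend on $\omega$. By Lemma \ref{divisor} we have $A_X(c\cdot\ord_E)=c\,(1+\ord_EK_{Y/X})$, which is the usual log discrepancy.
\end{defn}

\begin{cor}\label{logdisc}
In every characteristic, $A_X$ is the largest lower semicontinuous function on $\Val_X$ which agrees with the log discrepancy on divisorial valuations.
\end{cor}
\begin{proof}
Cover $X$ by finitely many affine opens $X_i$ on which $\Omega^n_{X/k}$ is trivial. The sets $\Val_{X_i}$ form a finite closed cover of $\Val_X$, and $A_X$ is lower semicontinuous on each of them by Lemma \ref{usc}. So $A_X$ is lower semicontinuous. Each $\Val_{X_i}$ is cut out by a basic set. By Theorem \ref{main}, every $v\in\Val_{X_i}$ is therefore the limit of a net of divisorial valuations $v_\alpha\in\Val_{X_i}$ with $A_X(v_\alpha)\to A_X(v)$. Any lower semicontinuous extension $A'$ then satisfies $A'(v)\le\liminf A_X(v_\alpha)=A_X(v)$.
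\end{proof}

\section{Euler characteristics and almost tame points}
In this section we prove Theorem \ref{tame}. The ground field $k$ is trivially valued of characteristic $p$. Let $s\in S$ be the chosen point, and let $t$ be a uniformiser of $\cO=\cO_{S,s}$, so that $K=k((t))$. The Euler characteristic produces a valuation which is tame over $\cO$, but which may be very far from divisorial. Theorem \ref{main} lets us replace it by a divisor, at the price of an arbitrarily small error.

The first lemma is the divisibility argument of \cite{ELW}, carried out on the Riemann--Zariski space in place of a regular model.

\begin{lemma}\label{euler}
Let $X$ be as in Theorem \ref{tame}. Then there are an integral closed subscheme $Z\subseteq X$ and a valuation ring $W\supseteq\cO$ of $K_0(Z)$ such that the value of $t$ is not divisible by $p$ in the value group of $W$.
\end{lemma}
\begin{proof}
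By d\'evissage there is an integral closed subscheme $Z$ with $p\nmid\chi(Z,\cO_Z)$. Choose one of minimal dimension. Every coherent sheaf with support of smaller dimension then has Euler characteristic divisible by $p$. Hence $p\nmid\chi(Z',\cO_{Z'})$ for every proper birational morphism $Z'\to Z$.

Suppose that there is no such $W$. Then for each valuation ring $W\supseteq\cO$ of $K_0(Z)$ there is a $g$ with $t/g^p\in W^\times$. For fixed $g$ this is an open condition on the Riemann--Zariski space, which is quasi-compact. So finitely many elements $g_1,\dots,g_r$ suffice. Choose a normal integral scheme $\mathcal Z$, proper and flat over $\cO$, whose generic fibre $Z'$ maps birationally to $Z$, and on which each $t/g_i^p$ defines a morphism to $\mathbb P^1$. Every local ring of $\mathcal Z$ is dominated by some $W$, so at every point one of the $t/g_i^p$ is a unit. As $\mathcal Z$ is normal, its special fibre is $pD$ for an effective Cartier divisor $D$.

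The function $j\mapsto\chi(D,\cO_D(-jD))$ is a polynomial. It is also periodic, since $pD$ is principal, so it is constant. By flatness
$$
\chi(Z',\cO_{Z'})=\chi(pD,\cO_{pD})=\sum_{j=0}^{p-1}\chi(D,\cO_D(-jD))=p\,\chi(D,\cO_D),
$$
which is a contradiction.
\end{proof}

\begin{lemma}\label{cartier}
Let $H/k$ be a valued extension with dense value group, and let $t\in H^\circ$. If $\|dt\|<|t|$, then there is a $g\in H$ with $|t-g^p|<|t|$.
\end{lemma}
\begin{proof}
Put $V=H^\circ$. The modules $\Omega^i_{V/k}$ are flat by Theorem \ref{gr}. By a theorem of Gabber (see the appendix to \cite{KST}), the inverse Cartier operator $\Omega^i_{V/k}\to H^i(\Omega^\bullet_{V/k})$ is an isomorphism. In particular $H^0(\Omega^\bullet_{V/k})=V^p$, and $H^1(\Omega^\bullet_{V/k})$ is torsion-free over $V^p$.

Write $dt=\sum a_i\,df_i$ with $|a_if_i|<|t|$ and $f_i\neq0$, and choose $b\in V$ with $\max|a_if_i|<|b|^p<|t|$. We may multiply $f_i$ by a $p$-th power if we divide $a_i$ by the same element. So we may assume that $|f_i|\le1$, with $|f_i|$ so close to $1$ that $|a_i|\le|b|^p$. Then $dt=b^p\eta$ for some $\eta\in\Omega^1_{V/k}$. The form $\eta$ is closed and its class is killed by $b^p$, so $\eta=df$ for some $f\in V$. Therefore $t-b^pf=g^p$ for some $g\in V$, as required.
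\end{proof}

\begin{prop}\label{tamepoint}
Let $X$ be as in Theorem \ref{tame}. Then there are a point $\xi\in X$ and an absolute value on $\kappa(\xi)$, inducing the place $s$ on $K_0$, for which $\|dt\|=|t|$ in $\Omega^1_{\kappa(\xi)/k}$.
\end{prop}
\begin{proof}
Let $Z$ and $W$ be as in Lemma \ref{euler}, and fix a prime $\ell\ne p$. Extend $W$ to a valuation ring $W'$ of $K_0(Z)(t^{1/\ell^\infty})$. This is a pro-$\ell$ Galois extension, so the value of $t$ is still not divisible by $p$. In particular $t$ is not a unit of $W'$.

Consider the prime ideals $\mathfrak p=\bigcap_jt^jW'$ and $\mathfrak q=\sqrt{tW'}$. Let $H$ be the residue field of $W'_{\mathfrak p}$. Then $W'_{\mathfrak q}/\mathfrak p$ is a valuation ring of height one in $H$. It makes $H$ a valued field with $0<|t|<1$, and the value group is dense because $H$ contains the $\ell$-power roots of $t$.

Suppose that $|t-g^p|<|t|$ for some $g\in H$. Lift $g$ to a unit $\tilde g$ of $W'_{\mathfrak p}$. Then $t/\tilde g^p\in1+\mathfrak q$ is a unit of $W'$, which is impossible. By Lemma \ref{cartier} we have $\|dt\|=|t|$ over $H$.

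The ring $W'_{\mathfrak p}$ contains $K_0$, so it has a centre $\xi$ on the proper $K_0$-scheme $Z$. Give $\kappa(\xi)\subseteq H$ the induced absolute value. The seminorm of $dt$ over $\kappa(\xi)$ is at least its seminorm over $H$, and it is at most $|t|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}]
Let $\xi$ be as in Proposition \ref{tamepoint}. Choose a smooth affine $k$-variety $Y$ with function field $\kappa(\xi)$, on which $t$ is invertible, together with a morphism $Y\to S$ whose generic fibre maps to $X$. The proposition gives a point $x\in Y^{\an}$ with $\|dt\|_x=|t(x)|<1$. The points inducing the place $s$ on $K_0$ form an open neighbourhood of $x$. By Theorem \ref{main}, this neighbourhood contains a divisorial point $y$ with
$$
\|dt\|_y>|t(y)|^{1+\epsilon}.
$$

Write $y=\exp(-c\cdot\ord_E)$, where $c>0$ and $E$ is a prime divisor on a normal model $Y'$. After shrinking $Y'$, we may assume that $Y'\setminus E$ is an open subset of $Y$, that $Y'$ maps to $S$ with $E$ mapping to $s$, and that $Y'$ has \'etale coordinates $w,z_2,\dots,z_n$ with $E=\{w=0\}$. Write
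$$
\dlog t=w^\nu\Bigl(\alpha_1\,\dlog w+\sum_{i=2}^n\alpha_i\,dz_i\Bigr),
$$
where the $\alpha_i$ are regular along $E$ and do not all vanish on it. Put $m=\ord_E(t)>0$. By Lemma \ref{divisor}, the inequality above says that $\nu<\epsilon m$.

Choose a closed point $P\in E$ at which $t/w^m$ is a unit, and such that each $\alpha_i$ is regular at $P$ and either vanishes on $E$ or is non-zero at $P$. Let $N\ge2$ be prime to $p$, and consider the arc $\Spec(k[[u]])\to Y'$ through $P$ given by
$$
w=u^N,\qquad z_i=z_i(P)+c_iu\qquad(c_i\in k).
$$
Along this arc $t$ has order $Nm$, and
$$
\dlog t=u^{N\nu}\Bigl(N\alpha_1+u\sum_{i=2}^nc_i\alpha_i\Bigr)\dlog u .
$$
If $\alpha_1(P)\ne0$, the bracket is a unit. Otherwise $\alpha_1$ has order at least $N\geq 2$ along the arc, and the bracket has order exactly $1$ for a suitable choice of the $c_i$. In both cases $dt\ne0$, so $K'=k((u))$ is a finite separable extension of $K$ with ramification index $Nm$. Moreover
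$$
\delta(K'/K)=\frac{1}{Nm}\,\ord_u\Bigl(\frac{\dlog t}{\dlog u}\Bigr)\le\frac{\nu}{m}+\frac1{Nm},
$$
which is less than $\epsilon$ when $N$ is large. The generic point of the arc lies in the generic fibre of $Y\to S$, so it gives a point of $X(K')$.
\end{proof}

\end{document}
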